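\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\def \d {{\rm d}}

\title{Nonexpanding impulsive waves of optimal regularity with any
cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle
\begin{abstract}
The ``cut and paste'' construction of nonexpanding impulsive waves in
Minkowski, de~Sitter and anti-de~Sitter backgrounds is extended to the roughest
profiles for which it can give a continuous metric. In any dimension greater
than three, the metric is continuous in some coordinates if and only if the
profile is smooth in the sense of Zygmund. It is $C^{0,\alpha}$ in some
coordinates, $0<\alpha\le1$, if and only if the profile is $C^{1,\alpha}$. The
coordinates are given explicitly. They need one derivative fewer than the known
continuous form, and can be freed from its caustics. The admissible sources of
positive energy are determined, and the Aichelburg--Sexl and Hotta--Tanaka
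solutions are shown to have no continuous extension.
\end{abstract}


In the ``cut and paste'' method of Penrose \cite{Pen72}, a space-time is divided
along a null hypersurface and the two parts are rejoined after a shift $H$ along
the generators. Podolsk\'y and Griffiths \cite{PodGri99} carried this out for
nonexpanding waves with any cosmological constant $\Lambda$. Their continuous
metric has since been used to study geodesics \cite{PSSS15}, the transformation
to the distributional form \cite{SSSS23} and synthetic curvature bounds
\cite{MRS26}. It has also been generalised to shells with pressure and energy
flux \cite{MOS25}. However, it contains the second derivatives of $H$. It is
therefore continuous only when $H\in C^2$, and Lipschitz only when
$H\in C^{2,1}$. (The shift is taken to be $C^{3,1}$ in \cite{MRS26} and smooth in
\cite{MOS25}.) It fails even for a uniform beam of light, and it degenerates at
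caustics. In this letter we decide which of these defects belong to the
coordinates and which to the space-time, by giving a new continuous form and
proving that no choice of coordinates has better regularity.

The construction uses the classical device of smoothing a boundary function on a
scale equal to the distance from the boundary \cite{BeuAhl56}, \cite{Stein70}.
For the converse, we compare proper times in a given chart with those of the
background, using continuity arguments of the kind introduced by Sbierski
\cite{Sbi18}. Related questions on the smoothness of isometries are treated in
\cite{CalHar70} and \cite{Braun26}. Since extensions with less than Lipschitz
regularity need not be unique \cite{Sbi22}, we do not assume that a chart is
differentiable at the wavefront.

We write the background, of dimension $n+2\ge4$, as
\begin{equation}
\d s_0^2={2\d u\,\d v-|\d x|^2\over\Omega^2},\qquad
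\Omega=1-\tfrac14K(2uv-|x|^2),\qquad K={2\Lambda\over n(n+1)},
\label{back}
\end{equation}
with $x\in{\mathbb R}^n$. Let $M_0$ be the complete simply connected space-time
with this metric. The complete null hypersurface $N$ given by $u=0$ separates it
into a past set $M^-$ and a future set $M^+$. On $N$ we have
$\Omega=\Omega_0\equiv1+\frac14K|x|^2$. Let $H(x)$ be continuous on an open set
of generators of $N$. We discard any other generators, and join $M^-$ to $M^+$ by
\begin{equation}
(0,v,x)_{M^-}=(0,v+H(x),x)_{M^+}.
\label{junction}
\end{equation}
This gives a topological manifold $M_H$, with a smooth metric away from the
wavefront $N$. Any generator can be moved to $x=0$ by an isometry under which
$H/\Omega_0$ transforms as a scalar.

A topological chart of $M_H$ will be called {\it admissible} if it is a $C^1$
diffeomorphism away from $N$, and if in it the metric and the time orientation
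extend continuously across $N$, the metric remaining Lorentzian. By a {\it
modulus} we mean a continuous, concave, nondecreasing function $\omega(s)$ which
vanishes only at $s=0$. Thus $\omega(s)/s$ is nonincreasing. The metric has
modulus $\omega$ in a chart $y$ if $|g(y)-g(y')|\le C\omega(|y-y'|)$. Here and
below, $C$ and $c$ denote positive constants which may change from line to line.
Putting $D_hH(x)=H(x+h)+H(x-h)-2H(x)$, the main result is the following.

\begin{quote}
(I) {\it A point of the wavefront lies in an admissible chart in which the metric
has modulus $\omega$ if and only if
\begin{equation}
|D_hH(x)|\le C\,|h|\,\omega(|h|)
\label{zyg}
\end{equation}
for all small $h$ and all $x$ near the generator through that point.}
\end{quote}

For $\omega=s^\alpha$ with $0<\alpha\le1$, the condition (\ref{zyg}) is
equivalent to $H\in C^{1,\alpha}$ \cite{Stein70}. In particular, $M_H$ has a
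Lipschitz metric exactly when $H\in C^{1,1}$. Allowing all moduli, it has a
continuous metric exactly when $D_hH=o(|h|)$ locally uniformly. This is Zygmund's
definition of a ``smooth'' function \cite{Zyg45}, and it is weaker than
$H\in C^1$.

Let us begin with the construction. For any smooth function $F(U,X)$, consider
the transformation
\begin{equation}
u=U,\qquad v=V+F+\tfrac12U|\nabla F|^2,\qquad x=X+U\nabla F,
\label{trans}
\end{equation}
where $\nabla$ is the gradient in $X$. On substituting in (\ref{back}), the terms
in $|\nabla F|^2$ cancel and we obtain
\begin{equation}
\d s^2={2\d U\,\d V+2F_U\,\d U^2-|\d X+U\,\d(\nabla F)|^2\over
\left[1-\frac14K\left(2UV-|X|^2+2U(F-X\cdot\nabla F)\right)\right]^2}.
\label{cont}
\end{equation}
We put $F=0$ for $U<0$. The metric of \cite{PodGri99} results from taking $F=H$
for $U>0$. Instead, we take
\begin{equation}
F(U,X)=\int\varphi(z)\,H(X+Uz)\,\d^nz\qquad\hbox{for}\quad U>0,
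\label{F}
\end{equation}
where $\varphi\ge0$ is smooth and even, is supported in the unit ball, and has
unit integral and $\varphi(0)>0$.

Suppose that (\ref{zyg}) holds. We have
$F-H=\frac12\int\varphi(z)D_{Uz}H\,\d^nz$. Similarly
$\nabla^2F=\frac12U^{-2}\int\nabla^2\varphi(z)D_{Uz}H\,\d^nz$, since the Hessian
$\nabla^2\varphi$ is even and has zero integral. For small $U$, it follows that
\begin{equation}
|F-H|\le CU\omega(U),\qquad |\nabla^2F|\le C\omega(U)/U.
\label{est1}
\end{equation}
By Taylor's theorem, $H$ therefore differs from an affine function by
$O(U\omega(U))$ on any ball of radius $U$. Let $\partial$ denote a derivative in
either $U$ or $X$. Each $\partial^kF$ is $U^{-k}$ times an integral of the form
(\ref{F}) with another smooth kernel. Moreover, $F_U$, $\partial^2F$ and
$\partial^3F$ vanish when $H$ is affine. Hence
\begin{equation}
|F_U|+U|\partial^2F|+U^2|\partial^3F|\le C\omega(U),\qquad
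|\nabla F|\le C\min\left\{\log{1\over U},\,{\omega(U)\over U}\right\},
\label{est2}
\end{equation}
where the last bound comes from integrating that for $\nabla F_U$.

Conversely, the existence for each small $U$ of any $C^2$ function satisfying
(\ref{est1}) implies (\ref{zyg}), on taking $U=|h|$. In view of the bound on
$\nabla F$, this shows that (\ref{zyg}) is preserved by smooth changes of the
coordinates $x$ and by multiplication by smooth functions. For a local statement
we may thus assume that $H$ has compact support.

On a thin slab $0<U\le\delta$ we then have $|U\nabla^2F|\le\frac12$. So
$X\mapsto X+U\nabla F$ is a diffeomorphism of ${\mathbb R}^n$ for each $U$, by
the contraction principle. By (\ref{est1}) and (\ref{est2}), the map
(\ref{trans}) extends continuously to $U=0$, where it becomes $(0,V+H,X)$. It is
a proper continuous bijection of the closed slab onto itself, and hence a
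homeomorphism. Its boundary value is the shift (\ref{junction}), so that
$(U,V,X)$ is a chart of $M_H$.

The components of (\ref{cont}) are smooth functions of the coordinates and of the
five quantities
\begin{equation}
f=F_U,\quad U\nabla^2F,\quad U\nabla F_U,\quad UF,\quad U\nabla F.
\label{five}
\end{equation}
Each of these vanishes for $U<0$, and satisfies $|f|\le C\omega(U)$ and
$|\partial f|\le C\omega(U)/U$ for $U>0$. Take two points a distance $s$ apart.
If one of them has $U\le s$, both values of $f$ are $O(\omega(s))$. Otherwise
they differ by at most $Cs\cdot\omega(s)/s$, by the mean value theorem. Thus
(\ref{cont}) has modulus $\omega$, which proves that (\ref{zyg}) is sufficient.

It may be noted that the caustics can also be removed. Let $H$ be Zygmund smooth
on the whole of ${\mathbb R}^n$, with no condition on its growth. Write
$H=\sum_{j\ge1}H_j$ using a smooth locally finite partition of unity with compact
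supports, and form $F_j$ from $H_j$ as in (\ref{F}). Choose $\delta_j\le1$ such
that $|U\nabla^2F_j|\le2^{-j-1}$ for $U\le\delta_j$. Let $0\le\chi\le1$ be smooth,
equal to 1 on $[0,\frac12]$ and to 0 beyond 1. Then $F=\sum\chi(U/\delta_j)F_j$
agrees with (\ref{F}) near each point of $N$, and $|U\nabla^2F|\le\frac12$
everywhere. The map (\ref{trans}) is now invertible for all $U>0$. For
$\Lambda=0$, the single line element (\ref{cont}) then covers the entire
space-time.

We now turn to the necessity of (\ref{zyg}). Put $z=(u,v,x)$ and
$\eta(z)=2uv-|x|^2$. The squared chord between two points, in the usual embedding
of the background in a flat space, is
$$ \sigma(q,p)={\eta(z_q-z_p)\over\Omega_q\,\Omega_p}. $$
This is defined on the whole of $M_0$, as is the embedding coordinate
$m=u/\Omega$. If $q$ and $p$ are joined by a timelike geodesic of length $\tau$,
then $\sigma=4K^{-1}\sinh^2(\frac12\sqrt K\,\tau)=\tau^2+O(\tau^4)$. We only need
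{\it short} geodesics, for which $|K|\tau^2$ is small. Such a geodesic depends
continuously on its ends and is the unique longest causal curve between them, and
the causal diamond between its ends is compact.

On $N$, near $x=0$, it is convenient to use the quantities
$$ (\nu,\ \xi,\ \hat H,\ \lambda,\ \beta)=
{(v,\ x,\ H,\ \Omega_0,\ -|x|^2)\over1-\frac14K|x|^2}, $$
regarding the last three as functions of $\xi$. For $p=(\nu,\xi)\in N$, the
identity $1/\Omega_q=1+\frac14K\eta(z_q)/\Omega_q$ gives
\begin{equation}
\lambda(\xi)\,\sigma(q,p)=-2m(q)\,\nu+L_q(\xi)+\beta(\xi),
\label{chord}
\end{equation}
where $L_q=(\eta(z_q)+2x_q\cdot\xi)/\Omega_q$ is affine in $\xi$. We label points
of the wavefront by their coordinates on the side $M^-$. For $q\in M^+$, we must
therefore replace $\nu$ in (\ref{chord}) by $\nu+\hat H(\xi)$.

Now consider an admissible chart $y=(t,{\bf y})$, with $t$ increasing to the
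future, and put $Q(y)=t^2-|{\bf y}|^2$. Suppose that the chart contains the ball
$|y|\le20r$, and that on this ball
$$ |g(Y,Y)-Q(Y)|\le\varepsilon|Y|^2 $$
for all vectors $Y$, where $\varepsilon$ is small and $r^2\le\varepsilon$. We
call a straight coordinate segment {\it steep} if its ends lie in $|y|\le3r$ and
${\bf y}$ changes along it by at most half as much as $t$. Two observations will
be needed.

First, {\it a future-directed steep segment in $M_H$ meets $N$ at most once, and
lies in $M^-$ before that point and in $M^+$ after it.} Indeed, $M^+$ is a future
set and $M^-$ is a past set, so a piecewise smooth future-directed timelike curve
can visit $M^-$, $N$ and $M^+$ only in that order. If the segment met $N$ twice,
a part of it would lie in $N$. So would all broken timelike lines between two
nearby points of that part. These fill an open set, whereas $N$ has no interior.

Secondly, {\it if a steep segment from $a$ to $b$ lies in $M^+$ or in $M^-$, then}
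\begin{equation}
\sigma(a,b)=Q(b-a)+O(\varepsilon r^2).
\label{compare}
\end{equation}
To see this, note that any timelike curve from $a$ to $b$ within the ball
$|y|\le20r$ is timelike for the constant form $Q+\varepsilon|\cdot|^2$. It
therefore lies in $|y|\le15r$, and its squared length is at most
$Q(b-a)+\varepsilon|b-a|^2$. Let $b$ move away from $a$ along the segment. The
background geodesic from $a$ to $b$ lies in the same half $M^\pm$, and is
initially short and contained in the ball. By the bounds just given, it remains
short and can never reach the boundary of the ball. Thus
$\tau^2\le Q(b-a)+\varepsilon|b-a|^2$. The geodesic is also at least as long as
the segment, so that $\tau^2\ge Q(b-a)-\varepsilon|b-a|^2$. This proves
(\ref{compare}). By continuity, it also holds when one end of the segment is on
$N$.

Suppose that the metric has modulus $\omega$ in a chart about a point on the
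generator $x=0$. After a linear change and a restriction of the chart, we can
arrange that $g=Q$ at any chosen point by a further linear change which alters
lengths by at most a factor of 2. Fix a compact piece $|\xi|\le\delta$,
$\nu_1\le\nu\le\nu_2$ of $N$ in the chart. The two ends of each of its generators
are at a coordinate distance of at least some $d>0$. The constants below are
independent of the generator $\xi_0$ and of the small number $r$.

The chart may be strongly boosted relative to (\ref{back}), and so we first
select a suitable point on the generator $\xi_0$. Divide this generator into
$\lfloor d/r\rfloor$ parts of equal length in $\nu$. The ends of one of these
parts are at least a distance $r$ apart. Let $p_0=(\nu_0,\xi_0)$ be its initial
point. Move the origin of $y$ to $p_0$, and arrange that $g=Q$ there. We can then
take $\varepsilon=C\omega(r)\ge r$, and there is a point $p_*=(\nu_0+s,\xi_0)$
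with $0<s\le Cr$ and $|y_*|=r/4$.

Introduce the three points $q_j=(jr,{\bf 0})$, where $j=-2,-1,1$. By the two
observations, $q_{-2}$ and $q_{-1}$ lie in $M^-$, $q_1$ lies in $M^+$, and
\begin{equation}
\sigma(q_j,p)=Q(y)-2jrt+j^2r^2+O(\varepsilon r^2)
\label{three}
\end{equation}
for every $p\in N$ whose coordinates satisfy $|y|\le r/4$. Comparing $p_*$ with
$p_0$ and using (\ref{chord}), we obtain
$$ -2m(q_j)\,s/\lambda(\xi_0)=Q(y_*)-2jrt_*+O(\varepsilon r^2). $$
Choose $j=\pm1$ such that $jt_*\ge0$. Then
$Q(y_*)-2r|t_*|\le-|y_*|^2=-r^2/16$, and so the right hand side is less than
$-cr^2$. Since $m(q_{-1})<0$, we must have $j=1$. As $s\le Cr$, this gives
\begin{equation}
m(q_1)\ge cr.
\label{lower}
\end{equation}

Next, let $|h|=\kappa r$, where $\kappa$ is a small constant, and consider the
line $p(\theta)=(\nu_0+\theta k,\,\xi_0+\theta h)$ in $N$. Since
$m(q_{-1})\ne0$, we can choose $k$ such that $\lambda\sigma(q_{-1},p(\theta))$ is
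stationary at $\theta=0$. By (\ref{chord}), this function is then constant to
within $O(|h|^2)$ for $|\theta|\le1$. We will show that $p(\theta)$ remains in
the ball $|y|<r/4$ over this range.

Write $p_\pm=p(\pm\theta)$, and put
$$ S_j=\lambda_+\sigma(q_j,p_+)+\lambda_-\sigma(q_j,p_-)
-2\lambda_0\sigma(q_j,p_0), $$
where $\lambda_\pm,\lambda_0$ are the values of $\lambda$ at the three points.
The affine terms in (\ref{chord}) cancel, and we have exactly
\begin{equation}
S_{-2}=S_{-1}=D_{\theta h}\beta,\qquad
S_1=D_{\theta h}\beta-2m(q_1)\,D_{\theta h}\hat H,
\label{exact}
\end{equation}
the differences being taken at $\xi_0$. Let $E=\varepsilon r^2+|h|^2$, and note
that $\lambda_\pm=\lambda_0+O(\varepsilon)$. As long as $|y_\pm|\le r/4$, we may
use (\ref{three}). The choice of $k$ and the relation $S_{-2}=O(|h|^2)$ give,
respectively,
$$ Q(y_\pm)+2rt_\pm=O(E),\qquad
Q(y_+)+Q(y_-)+4r(t_++t_-)=O(E). $$
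Together these imply that $t_++t_-=O(E/r)$. The first of them also reads
$t_\pm(2r+t_\pm)=|{\bf y}_\pm|^2+O(E)$, so that $t_\pm\ge-CE/r$. Hence
$|t_\pm|\le CE/r$, and then
$$ |y_\pm|^2\le CE=C(\varepsilon+\kappa^2)\,r^2. $$
For small $\kappa$ and $r$, this is less than $(r/8)^2$. By continuity, the
points $p_\pm$ therefore cannot reach $|y|=r/4$ for any $\theta\le1$.

We may now put $\theta=1$. According to (\ref{three}), $S_j$ is, to within
$O(\varepsilon r^2)$, a quadratic polynomial in $j$ whose leading coefficient is
$r^2D_h\lambda=O(r^4)$. The combination $S_1-3S_{-1}+2S_{-2}$ vanishes for an
affine function of $j$, and so it is $O(\varepsilon r^2)$. By (\ref{exact}), it
is equal to $-2m(q_1)D_h\hat H$. With (\ref{lower}), we conclude that
$$ |D_h\hat H(\xi_0)|\le Cr\,\omega(r)\le C|h|\,\omega(|h|). $$
Since (\ref{zyg}) is preserved on passing from $\hat H(\xi)$ to $H(x)$, this
completes the proof of (I).

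Let us next consider the source of the wave. For smooth $H$, the function
(\ref{F}) is $H+O(U^2)$. On $N$, the derivative $\partial_U$ of the transverse
metric $\gamma_{ij}=-g_{ij}$ jumps by
$\Omega_0^{-2}(2H_{ij}+KG\delta_{ij}/\Omega_0)$, where $G=H-X\cdot\nabla H$. The
only other jumps occur in the components $g_{U\mu}$, and these do not contribute
to the curvature \cite{BarIsr91}. The impulsive part of the Ricci tensor is thus
$-\frac12\gamma^{ij}[\partial_U\gamma_{ij}]\,\delta(U)\,\d U^2$. The field
equations with cosmological constant $\Lambda$ therefore hold with
\begin{equation}
8\pi T=\mu\,\delta(U)\,\d U^2,\qquad
\mu=-\Delta H-{nK\over2\Omega_0}\,(H-X\cdot\nabla H),
\label{source}
\end{equation}
where $\Delta$ is the flat Laplacian. For $n=2$ this agrees with
\cite{PodGri99}.

The equations (\ref{source}) continue to hold for the metric (\ref{cont}), in the
distributional sense of Geroch and Traschen \cite{GerTra87}, whenever $H$ is
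Zygmund smooth and locally in the Sobolev space $W^{3/2,2}$. To verify this, take
$H$ to have compact support. The Fourier transforms in $X$ of $\partial^2F$ and
$U\partial^3F$ are that of $H$ multiplied by factors $|k|^2\psi(Uk)$, where
$\psi$ is bounded and rapidly decreasing. Since
$\int_0^\infty|k|^4|\psi(Uk)|^2\,\d U\le C|k|^3$, these derivatives are square
integrable, as are those of lower order on a slab. The quantities (\ref{five})
are continuous across $N$, and so they are locally in $W^{1,2}$. Smoothing $H$ by
a convolution has the effect of smoothing these quantities in $X$. The resulting
metrics thus converge to (\ref{cont}) locally uniformly and in $W^{1,2}$. Their
curvature tensors, being of the form $\partial\Gamma+\Gamma\Gamma$, converge as
distributions, and (\ref{source}) passes to the limit.

For any continuous $H$, we take the expression for $\mu$ in (\ref{source}) as the
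definition of the source. Positive energy means that $\mu$ is a nonnegative
measure. Denoting by $\mu_r(x)$ the measure of the ball of radius $r$ about $x$,
the criterion (I) takes the following form.

\begin{quote}
(II) {\it For a source of positive energy, the metric can locally be made
continuous if and only if $\mu_r(x)=o(r^{n-1})$, and $C^{0,\alpha}$ with
$0<\alpha<1$ if and only if $\mu_r(x)=O(r^{n-1+\alpha})$, in each case locally
uniformly in $x$.}
\end{quote}

This follows from two standard properties of the H\"older--Zygmund spaces $C_*^s$
\cite{Triebel92}, \cite{Taylor96}. First, the operator in (\ref{source}) is
elliptic with smooth coefficients. Hence $H$ is locally in $C_*^{1+\alpha}$
exactly when $\mu$ is locally in $C_*^{\alpha-1}$, and the same is true for the
closures of the $C^\infty$ functions in these spaces. Secondly, for $\alpha<1$,
the norm of $C_*^{\alpha-1}$ is equivalent to
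$\sup_{r<1}r^{1-\alpha}\|\varphi_r*\mu\|_\infty$, where
$\varphi_r=r^{-n}\varphi(\cdot/r)$. The closure of the $C^\infty$ functions
consists of those $\mu$ for which the expression in the supremum tends to zero
with $r$. Now $C_*^{1+\alpha}=C^{1,\alpha}$ for $0<\alpha<1$, and the closure for
$\alpha=0$ is locally the class of Zygmund smooth functions. Since
$c\mu_{cr}\le r^n\varphi_r*\mu\le C\mu_r$ for $\mu\ge0$, we obtain (II). When
$\alpha>0$, the integral $\iint|x-x'|^{1-n}\d\mu\,\d\mu'$ is locally finite. Then
$\mu\in W^{-1/2,2}$ and $H\in W^{3/2,2}$ locally, so that the field equations
hold in the sense described above.

Some examples with $n=2$ and $\Lambda=0$ illustrate these results. A pulse of
light of uniform circular section \cite{Bonnor69} has $H=-\frac12|x|^2$ for
$|x|\le1$ and $H=-\frac12-\log|x|$ otherwise. The metric of \cite{PodGri99} is
then discontinuous on the cylinder $|X|=1$, $U>0$, whereas (\ref{cont}) is
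Lipschitz. For a uniform square section, $H_{12}$ diverges logarithmically at the
corners. In this case every exponent $\alpha<1$ is attained, but no coordinates
make the metric Lipschitz. A null string, for which $\mu$ is the length measure
on a curve, has no continuous metric in any coordinates. On the other hand, the
profile $H=\sum_{k\ge1}2^{-k}k^{-1/2}\cos(2^kx_1)$ is Zygmund smooth but is
differentiable almost nowhere \cite{Zyg45}. It nevertheless gives a continuous
metric.

Finally, we consider null point particles. These include the solutions of
Aichelburg and Sexl \cite{AicSex71} and of Hotta and Tanaka \cite{HotTan93}, and
the multipole solutions of \cite{PodGri98} and \cite{PodGri99}. The generators
which carry the particles are missing from $M_H$, and the timelike geodesics
which hit them are incomplete. Criteria for inextendibility that rest on
completeness \cite{MinSuh19} therefore do not apply. However, the argument above
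can be adapted to this case.

\begin{quote}
(III) {\it Let $H$ be continuous on all but finitely many generators of $N$, and
unbounded near each of the exceptional ones. Then $M_H$ has no continuous
extension.}
\end{quote}

Here an extension is a connected Hausdorff $C^1$ manifold, with a continuous
time-oriented Lorentzian metric, which contains $M_H$ as a proper open subset and
whose charts are admissible on $M_H$. The two observations on steep segments
remain valid in such charts.

Suppose that an extension exists. In a chart about a boundary point of $M_H$,
take a point just to the future of it. If this is in $M_H$, join it to the
boundary point. If not, join to it a point of $M_H$ close to the boundary point.
In either case we have a timelike coordinate segment which starts in $M_H$ and
then leaves it. We may assume that it is future-directed, because
$(u,v)\mapsto(-u,-v)$ preserves (\ref{junction}). Put the origin at its first
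point outside $M_H$, with $g=Q$ there and the segment along the $t$ axis. Fix a
small $\varepsilon$, and take $r$ so small that the previous assumptions on the
chart hold and the part $-3r\le t<0$ of the segment lies in one of the halves
$M^\pm$.

We first show that any half-open future-directed steep segment in $M^\pm$ has a
future end point in $M_0$. Fix two successive points $a$ and $a'$ on it. Each
later point $b$ is joined to both by short timelike geodesics, and
$\tau(a,b)\ge\tau(a,a')$. The law of cosines for the triangle $aa'b$, with
$\sigma(a',b)\ge0$, then bounds the rapidity between the two geodesics at $a$.
Hence $b$ remains in a compact subset of $M_0$, and the end point exists by
strong causality.

For a segment in $M^+$, the end point is also in $M^+$. Since the extension is
Hausdorff, a future-directed steep segment which has entered $M^+$ can therefore
never leave it. It follows that the original segment lies in $M^-$. Its end point
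$P\in M_0$ must be on one of the missing generators, which we take to be $x=0$.

With $q_j=(jr,{\bf 0})$ as before, (\ref{compare}) gives
$\sigma(q_j,P)=j^2r^2+O(\varepsilon r^2)$ for $j=-1,-2$. Choose a small
neighbourhood $W$ of $P$ in $M_0$ on which the same estimates hold, and such that
$W\cap M^-$ is connected. Let $A$ consist of those points of $W\cap M^-$ which
lie in $|y|<r/4$ and are joined to $q_{-1}$ and $q_{-2}$ by coordinate segments
in $M^-$. This set is open and nonempty. On it, (\ref{compare}) shows that both
$Q(y)+2rt$ and $Q(y)+4rt$ are $O(\varepsilon r^2)$, and so
$|y|\le C\sqrt\varepsilon\,r\le r/8$.

The set $A$ is also closed in $W\cap M^-$. Indeed, given a convergent sequence in
$A$, take a point of $M^-$ just to the future of its limit. The segments from
$q_j$ eventually lie in the causal diamond between $q_j$ and that point. This
diamond is a compact subset of $M^-$, and so it contains the limiting segment.
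Thus $A=W\cap M^-$. In particular, all points $p$ of the wavefront of $M_H$ that
lie in $W$ have $|y|\le r/8$.

The segment from any such $p$ to $q_1$ enters $M^+$ at once, and cannot leave it.
Hence $q_1\in M^+$ and, by (\ref{compare}), $cr^2\le\sigma(q_1,p)\le Cr^2$. This
also shows that $m(q_1)\ne0$, since two points with $m=0$ are never joined by a
short timelike geodesic. But (\ref{chord}) gives
$$ 2m(q_1)\,\big(\nu+\hat H(\xi)\big)=L_{q_1}(\xi)+\beta(\xi)
-\lambda(\xi)\,\sigma(q_1,p), $$
in which $\nu$ and the right hand side are bounded on $W$. Thus $H$ is bounded
near the missing generator, contrary to the assumption. This proves (III).

We have only treated shifts that are constant along the generators, and the
corresponding thresholds for the shells with pressure of \cite{MOS25} are not
determined here. For the waves of \cite{PodGri99}, however, the line element
(\ref{cont}) attains the best modulus of continuity that the space-time allows,
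for every value of $\Lambda$.


\begin{thebibliography}{99}

\bibitem{Pen72} R. Penrose, in {\sl General Relativity}, ed L. O'Raifeartaigh
(Clarendon, Oxford, 1972) 101

\bibitem{PodGri99} J. Podolsk\'y and J. B. Griffiths, {\sl Phys. Lett.} A
{\bf 261} (1999) 1, gr-qc/9908008

\bibitem{PSSS15} J. Podolsk\'y, C. S\"amann, R. Steinbauer and R. \v{S}varc,
{\sl Class. Quantum Grav.} {\bf 32} (2015) 025003

\bibitem{SSSS23} C. S\"amann, B. Schinnerl, R. Steinbauer and R. \v{S}varc,
arXiv:2312.01980

\bibitem{MRS26} A. Mondino, V. Ryborz and C. S\"amann, arXiv:2605.03172

\bibitem{MOS25} M. Manzano, A. Ohanyan and R. Steinbauer, arXiv:2508.00231

\bibitem{BeuAhl56} A. Beurling and L. Ahlfors, {\sl Acta Math.} {\bf 96} (1956)
125

\bibitem{Stein70} E. M. Stein, {\sl Singular Integrals and Differentiability
Properties of Functions} (Princeton, 1970)

\bibitem{Sbi18} J. Sbierski, {\sl J. Diff. Geom.} {\bf 108} (2018) 319

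\bibitem{CalHar70} E. Calabi and P. Hartman, {\sl Duke Math. J.} {\bf 37} (1970)
741

\bibitem{Braun26} M. Braun, arXiv:2611.29643

\bibitem{Sbi22} J. Sbierski, arXiv:2208.07752

\bibitem{Zyg45} A. Zygmund, {\sl Duke Math. J.} {\bf 12} (1945) 47

\bibitem{BarIsr91} C. Barrab\`es and W. Israel, {\sl Phys. Rev.} D {\bf 43}
(1991) 1129

\bibitem{GerTra87} R. Geroch and J. Traschen, {\sl Phys. Rev.} D {\bf 36} (1987)
1017

\bibitem{Triebel92} H. Triebel, {\sl Theory of Function Spaces II}
(Birkh\"auser, Basel, 1992)

\bibitem{Taylor96} M. E. Taylor, {\sl Partial Differential Equations III}
(Springer, New York, 1996) chapter 13

\bibitem{Bonnor69} W. B. Bonnor, {\sl Commun. Math. Phys.} {\bf 13} (1969) 163

\bibitem{AicSex71} P. C. Aichelburg and R. U. Sexl, {\sl Gen. Rel. Grav.}
{\bf 2} (1971) 303

\bibitem{HotTan93} M. Hotta and M. Tanaka, {\sl Class. Quantum Grav.} {\bf 10}
(1993) 307

\bibitem{PodGri98} J. Podolsk\'y and J. B. Griffiths, {\sl Class. Quantum Grav.}
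{\bf 15} (1998) 453

\bibitem{MinSuh19} E. Minguzzi and S. Suhr, {\sl Ann. Global Anal. Geom.}
{\bf 56} (2019) 597

\end{thebibliography}
\end{document}
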